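\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\m}{\mathcal{M}}
\newcommand{\mo}{\mathcal{M}_0}
\newcommand{\mt}{\mathcal{M}_t}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of convergence for volume preserving flows]{A short proof of convergence for the volume preserving flow by powers of symmetric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a closed strictly convex hypersurface, moving with fixed enclosed volume by a positive power of an elementary symmetric polynomial of its curvatures, converges smoothly and exponentially to a round sphere. The statement contains the main theorem of Bertini and Sinestrari, and in this generality it is due to Andrews and Wei. We bound the curvatures from both sides by the scalar maximum principle, before anything is known about the limit. Reflection and the Harnack inequality then give the shape of the limit and the rate together. No monotone integral, rigidity theorem or linearization at the sphere is needed.
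\end{abstract}
\maketitle

\section{Introduction}
Fix $n\geq 1$ and a smooth embedding $F_0:\m\to\RR^{n+1}$ of a closed $n$-manifold. Suppose that $\mo=F_0(\m)$ is strictly convex, that is, it bounds a convex body and has positive principal curvatures. We are concerned with the problem
\begin{equation}\label{fl}
\left\{
\begin{array}{l}
\partial_t F(x,t)=[h(t)-\sigma(x,t)]\,\nu(x,t), \medskip\\
F(x,0)=F_0(x),
\end{array}
\right.
\end{equation}
in which:
\begin{itemize}
\item $\mt=F(\m,t)$ has outward unit normal $\nu$, principal curvatures $\lambda_1,\dots,\lambda_n$, surface measure $d\mu$ and area $A(\mt)$;
\item $\sigma=E_k^\alpha$ for a given $\alpha>0$ and $k\in\{1,\dots,n\}$, where
$$E_k=\sum_{i_1<\dots<i_k}\lambda_{i_1}\cdots\lambda_{i_k};$$
\item $h(t)=A(\mt)^{-1}\int_{\mt}\sigma\,d\mu$ is the average of $\sigma$.
\end{itemize}
The normal velocity has integral zero, so the body $\Omega_t$ bounded by $\mt$ has constant volume. We denote by $R$ the radius of a ball with this volume.

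Our aim is a simple proof of the following theorem.

\begin{theorem}\label{mt}
For every $n\geq1$, $k\in\{1,\dots,n\}$, $\alpha>0$ and every $F_0$ as above:
\begin{itemize}
\item[(i)] problem \eqref{fl} has exactly one smooth solution; it is defined on $[0,\infty)$, and its principal curvatures stay between two positive constants;
\item[(ii)] $\sigma$ is uniformly bounded, and
$$\lim_{t\to\infty}\int_{\mt}|\sigma-h(t)|^2\,d\mu=0;$$
\item[(iii)] $F(\cdot,t)$ converges, exponentially in every $C^l$ norm, to an embedding whose image is a round sphere of radius $R$.
\end{itemize}
\end{theorem}

The case $k=\alpha=1$ goes back to Huisken \cite{Hu}. McCoy \cite{Mc2} treated $\alpha=1/k$, Cabezas-Rivas and Sinestrari \cite{CaSi} treated $\alpha>1/k$ for pinched data, and Sinestrari \cite{Si} treated $k=1$. Theorem \ref{mt} contains the main result of Bertini and Sinestrari \cite[Theorem 1.1]{BeSi}, which asserts global existence and strict convexity, statement (ii), and exponential convergence for $k=2$, $\alpha=1$. Convergence for all $k$ and $\alpha$ was proved by Andrews and Wei \cite{AW}, who also allow other constraints. Thus only the proof given here is new.

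Both \cite{BeSi} and \cite{AW} start from a monotone mixed volume and the Alexandrov--Fenchel inequalities. Their first lower bound on the curvatures degenerates as $t\to\infty$, so the limit has to be identified without uniform parabolicity. In \cite{BeSi} this is done with an integral argument of Ros and a stability estimate of Magnanini and Poggesi. In \cite{AW} it is done with curvature measures and Schneider's characterization of balls among nonsmooth convex bodies. Hausdorff convergence is then used to bound the speed from below, which gives uniform regularity. The exponential rate requires one more argument.

Two observations make these steps unnecessary. The first is that the global term can be made to help in the convexity estimate. Let $u$ be the support function and $r$ the mean of the principal radii. The equations for $r$ and for $u$ both contain $+h$, so the one for $r-2u$ contains $-h$. This term has a favourable sign and survives where the speed is small, which is where the usual estimate fails. We obtain a time-independent bound on the radii in a few lines (Proposition \ref{conv}).

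The second observation is that $h$ cancels in the difference between $u$ and a reflection of $u$. This difference solves a linear equation on a hemisphere, and the height function is a positive solution of the same equation. By the Harnack inequality, the oscillation of their quotient decays exponentially. Hence $\mt$ becomes symmetric in every direction at an exponential rate (Proposition \ref{round}).

Several ingredients are borrowed. The reflection estimate of Lemma \ref{refl} is due to Chow and Gulliver \cite{ChGu}, and was applied to constrained flows by McCoy \cite{Mc1}. For a different class of speeds, the uniformly monotone ones, Andrews and Wei \cite{AW} already use reflection to bound the radii of $\Omega_t$ and, through the strong maximum principle, to identify smooth limits. Proposition \ref{vel} is a version of Tso's estimate \cite{Tso}. Test functions that combine radii of curvature with the support function are familiar from other flows, see e.g. \cite[\S 6]{WX}. Moving planes have been made quantitative by Harnack and Hopf estimates in \cite{CiVe,Po}, among others, and the decay of the quotient is an instance of exponential separation for linear equations \cite{HPS}. We prove what we need of all these. The analytic results we quote are short time existence, the maximum principle and the standard interior estimates recalled in Section \ref{prel}.

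\section{Preliminaries}\label{prel}
\subsection*{Notations}
We write $(\cdot,\cdot)$ for the Euclidean product. The symbols $g$, $\nabla$, $\Delta$, $dz$ always refer to the unit sphere $\Sn$, whose area is $\omega_n$. Tensors are written in orthonormal frames, with repeated indices summed. For a function $v$ on $\Sn$ we put
$$\tau_{ij}[v]=\nabla_i\nabla_jv+v\,g_{ij}.$$
This tensor vanishes when $v(z)=(q,z)$ with $q\in\RR^{n+1}$.

The support function of $\Omega_t$ is $u(z,t)=\max_{x\in\Omega_t}(x,z)$, and $u_q=u-(q,z)$ is the support function with centre $q$. If $\mt$ is strictly convex, the inverse of its Gauss map is $X=uz+\nabla u$, the eigenvalues of $\tau:=\tau[u]$ are the principal radii $r_i=1/\lambda_i$, and $d\mu=\det\tau\,dz$; see \cite[\S 2.5]{Sc}. From now on $\sigma$ is regarded as a function of $(z,t)$. We also set
$$r=\tfrac1n\tr\tau=u+\tfrac1n\Delta u.$$

After rescaling time by a constant factor, we may assume that
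$$\sigma=f(\tau),\qquad f(\tau):=\left[\tbinom nk^{-1}E_k(\tau^{-1})\right]^\alpha .$$
The function $f$ is smooth on positive definite matrices, satisfies $f(I)=1$, and is homogeneous of degree $-p$, where $p:=\alpha k$. Let $a^{ij}=-\partial f/\partial\tau_{ij}$.

\begin{lem}\label{alg}
On the cone of positive definite matrices:
\begin{itemize}
\item[(i)] $f$ is convex, $a$ is positive definite, and $a^{ij}\tau_{ij}=pf$;
\item[(ii)] $(p+1)f\leq s\tr a+s^{-p}$ for all $s>0$; in particular $\tr a\geq pf^{1+1/p}$;
\item[(iii)] $(\det\tau)^{-1}\leq f^{n/p}$.
\end{itemize}
\end{lem}
\begin{proof}
Each product $(r_{i_1}\cdots r_{i_k})^{-1}$ is log-convex, and log-convexity is preserved by sums and positive powers. So $f$ is a convex symmetric function of the eigenvalues, and any such function is a convex function of the matrix \cite{Da}. The eigenvalues of $a$ are $-\partial f/\partial r_i>0$, and Euler's identity completes (i). By convexity,
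$$s^{-p}=f(sI)\geq f(\tau)-a^{ij}(s\delta_{ij}-\tau_{ij})=(p+1)f-s\tr a.$$
This is the first claim in (ii), and the choice $s=f^{-1/p}$ gives the second. Finally, the products above have arithmetic mean $f^{1/\alpha}$ and geometric mean $(\det\tau)^{-k/n}$, which gives (iii).
\end{proof}

\subsection*{Short time existence and evolution equations}
Since $\partial\sigma/\partial\lambda_i>0$, every smooth strictly convex datum generates a unique smooth solution of \eqref{fl} for a short time; see \cite[\S 7]{Mc2}, \cite[\S 3]{CaSi}, \cite[\S 2.2]{AW}. Let $[0,T)$ be the maximal interval on which the solution is smooth and strictly convex, and put $t_*=\min\{1,T/2\}$. Unless otherwise stated, constants depend only on $n,k,\alpha$ and $F_0$.

On $[0,T)$, problem \eqref{fl} is equivalent to the scalar equation
\begin{equation}\label{sc}
\partial_tu=h(t)-f(\tau[u]).
\end{equation}
Indeed, $\partial_tu$ is the normal velocity. Conversely, \eqref{sc} gives $\partial_tX=(h-\sigma)z-\nabla\sigma$, while $dX=\tau$. So $F$ is recovered by solving an ordinary differential equation for $\nu$, starting from the Gauss map of $F_0$:
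\begin{equation}\label{rec}
F(x,t)=X(\nu(x,t),t),\qquad \partial_t\nu=(\tau^{-1}\nabla\sigma)(\nu,t).
\end{equation}

The next formulas are standard, compare \cite[Lemma 10]{AMZ}.

\begin{lem}
Let $\LL=\partial_t-a^{ij}\nabla_i\nabla_j$. For every fixed $q\in\RR^{n+1}$,
\begin{align}
\LL u_q&=h-(p+1)\sigma+u_q\tr a,\label{evu}\\
\LL\sigma&=(\sigma-h)\tr a,\label{evs}\\
\LL r&\leq h+(p-1)\sigma-r\tr a.\label{evr}
\end{align}
\end{lem}
\begin{proof}
The first formula follows from \eqref{sc} and $a^{ij}\tau_{ij}[u_q]=p\sigma$, and the second from $\partial_t\sigma=-a^{ij}\tau_{ij}[h-\sigma]$. By the Ricci identity on $\Sn$, the tensor $\nabla\tau$ is totally symmetric and
$$\Delta\tau_{ij}=\nabla_l\nabla_i\tau_{lj}=n\left(\nabla_i\nabla_jr+\tau_{ij}-rg_{ij}\right).$$
The convexity of $f$ gives $-\Delta\sigma\leq a^{ij}\Delta\tau_{ij}$. Therefore
\[
\partial_tr=h-\sigma-\tfrac1n\Delta\sigma\leq h-\sigma+a^{ij}\nabla_i\nabla_jr+p\sigma-r\tr a.\qedhere
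\]
\end{proof}

\subsection*{Interior estimates}
Besides the linear Schauder estimates \cite[Chapter IV]{Li}, we use the following two results, in which $\Lambda\geq1$ is a constant.

\smallskip\noindent
\emph{The Evans--Krylov estimate} \cite{Kr,Wa}. Let $V$ be a smooth solution of $\partial_tV=G(D^2V,y,t)$ on $B_1\times[t_1-d,t_1]\subset\RR^n\times\RR$, with $|V|\leq\Lambda$. Assume that $G$ is concave in the matrix variable, that
$$\Lambda^{-1}\tr P\leq G(N+P,y,t)-G(N,y,t)\leq\Lambda\tr P\qquad\text{for }P\geq0,$$
and that $\|G(N,\cdot,\cdot)\|_{C^{0,1}}\leq\Lambda(1+|N|)$ for all symmetric $N$. Then $V$ is bounded in $C^{2+\gamma,1+\gamma/2}(B_{1/2}\times[t_1-d/2,t_1])$, where $\gamma\in(0,1)$ and the bound depend only on $n,\Lambda,d$.

\smallskip\noindent
\emph{The Harnack inequality} \cite{KS}, \cite[Chapter VII]{Li}. Let $U\subset\Sn$ be open and connected, and let $U'\subset U$ be compact. If $w\geq0$ is a smooth solution of $\partial_tw=b^{ij}\nabla_i\nabla_jw+b_0w$ on $U\times[0,3]$, with $\Lambda^{-1}g\leq b\leq\Lambda g$ and $|b_0|\leq n\Lambda$, then
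$$\min_{U'\times[2,3]}w\geq c\,\max_{U'}w(\cdot,1),\qquad c=c(n,\Lambda,U,U')\in(0,1).$$

\section{Long time existence}

\subsection*{Reflection}
Given $\xi\in\Sn$, let $\ell(z)=(z,\xi)$ be the height function, $S_\xi=\{\ell\geq0\}$ the corresponding hemisphere, and $z^\xi=z-2\ell(z)\xi$ the reflection of $z$. Any two distinct points $z,z'\in\Sn$ are exchanged by such a reflection: for $\xi=(z-z')/|z-z'|$ we have $z'=z^\xi$ and $2\ell(z)=|z-z'|$. Define
$$u^\xi(z,t)=u(z^\xi,t),\qquad w_\xi=\tfrac12(u-u^\xi).$$
The function $u^\xi$ solves \eqref{sc} with the same $h(t)$ as $u$. Subtracting, we see that $w_\xi$ solves the linear equation
\begin{equation}\label{lin}
\partial_tw=b^{ij}\left(\nabla_i\nabla_jw+w\,g_{ij}\right),
\end{equation}
where $b=\int_0^1a\big(s\tau[u]+(1-s)\tau[u^\xi]\big)\,ds$ is smooth and positive definite. The function $\ell$ is a stationary solution of \eqref{lin}, and both $w_\xi$ and $\ell$ vanish on $\partial S_\xi$.

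Let $I_\xi(t)$ be the smallest closed interval containing the values of $w_\xi(\cdot,t)/\ell$ on $\{\ell>0\}$. It is bounded, since $u(\cdot,t)$ is Lipschitz. Put $R_0=\max|F_0|$.

\begin{lem}\label{refl}
If $0\leq t\leq t'<T$, then $I_\xi(t')\subset I_\xi(t)\subset[-R_0,R_0]$.
\end{lem}
\begin{proof}
Write $I_\xi(t)=[m_-,m_+]$. The solutions $w_\xi-m_-\ell$ and $m_+\ell-w_\xi$ of \eqref{lin} vanish on $\partial S_\xi$ and are nonnegative on $S_\xi$ at time $t$. The coefficients are bounded on $[t,t']$, so by the maximum principle both stay nonnegative. This is the first inclusion. Moreover $|u(z,0)-u(z',0)|\leq R_0|z-z'|$, so $I_\xi(0)\subset[-R_0,R_0]$.
\end{proof}

\begin{cor}\label{radii}
There are $D,\rho>0$ such that, for all $t<T$, we have $|u|\leq D$ and $A(\mt)\leq\omega_nD^n$, and $\Omega_t$ contains a ball of radius $3\rho$.
\end{cor}
\begin{proof}
By the volume constraint, $\Omega_t$ neither contains a ball of radius larger than $R$ nor lies in a ball of radius smaller than $R$. Hence
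\begin{equation}\label{between}
\min u_q(\cdot,t)\leq R\leq\max u_q(\cdot,t)\qquad\text{for every }q\in\RR^{n+1}.
\end{equation}
Lemma \ref{refl} gives $|u(z,t)-u(z',t)|\leq 2R_0$ for all $z,z'$, so $|u|\leq D:=R+2R_0$. Thus $\Omega_t$ lies in the ball of radius $D$ about the origin, and the area bound follows from convexity.

Let $R_-$ be the inradius of $\Omega_t$. Every point of $\Omega_t$ has the form $x-s\nu(x)$, where $x$ is a nearest boundary point, $0\leq s\leq R_-$ and $s\lambda_i(x)\leq1$ for all $i$. For such $(x,s)$ the Jacobian $\prod_i(1-s\lambda_i)$ lies in $[0,1]$. So $\Vol(\Omega_0)=\Vol(\Omega_t)\leq R_-A(\mt)$, which bounds $R_-$ from below.
\end{proof}

\subsection*{Bounds on the speed and on its average}

\begin{prop}\label{vel}
There are $C_1,\beta>0$ such that $\sigma\leq C_1$ and $h\geq\beta$ on $[0,T)$.
\end{prop}
\begin{proof}
Given $T'<T$, let $S$ be the maximum of $\sigma$ on $\Sn\times[0,T']$, attained at time $t_1$. We must bound $S$ independently of $T'$, so we may assume $t_1>t_*$ and $S>\rho/t_*$. Then $t_0:=t_1-\rho/S$ is positive. Let $q$ be the centre of a ball of radius $3\rho$ in $\Omega_{t_1}$, and set $v=u_q-\rho$. Since $v(\cdot,t_1)\geq2\rho$ and $\partial_tv\leq h\leq S$, we have
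$$\rho\leq v\leq2D\qquad\text{on }\Sn\times[t_0,t_1].$$
Let $Z$ be the maximum of $(t-t_0)\sigma/v$ on this set, and let $\bar\sigma$ be the value of $\sigma$ at a maximum point. Then
\begin{equation}\label{Z}
\frac{\rho}{2D}\leq Z\leq\frac{\bar\sigma}{S}.
\end{equation}
At that point $t>t_0$, and $(t-t_0)\sigma-Zv$ attains its maximum value $0$. We apply \eqref{evu} and \eqref{evs} there and discard the terms containing $h$, which are negative:
$$0\leq\LL\big((t-t_0)\sigma-Zv\big)\leq\bar\sigma+Z\big((p+1)\bar\sigma-\rho\tr a\big).$$
By Lemma \ref{alg}(ii) and \eqref{Z}, this gives $p\rho\,\bar\sigma^{1/p}\leq p+1+2D/\rho$. So $\bar\sigma$ is bounded, and by \eqref{Z} so is $S\leq2D\bar\sigma/\rho$.

Now let $\eta=\min\{1,n/p\}$. Lemma \ref{alg}(iii) and Jensen's inequality give
$$\omega_n=\int_{\mt}\frac{d\mu}{\det\tau}\leq C_1^{n/p-\eta}\int_{\mt}\sigma^\eta\,d\mu\leq C_1^{n/p-\eta}A(\mt)\,h^\eta.$$
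Since the area is bounded, $h$ has a positive lower bound.
\end{proof}

\subsection*{Uniform convexity}
The next estimate is the main step.

\begin{prop}\label{conv}
There is $C_2$ such that $C_2^{-1}g\leq\tau\leq C_2\,g$ on $\Sn\times[0,T)$.
\end{prop}
\begin{proof}
Define $s>0$ by $3s^{-p}=\beta$. By Lemma \ref{alg}(ii) and Proposition \ref{vel},
$$(3p+1)\sigma\leq3(p+1)\sigma\leq3s\tr a+h.$$
Together with \eqref{evu} and \eqref{evr}, this yields
$$\LL(r-2u)\leq-h+(3p+1)\sigma-(r+2u)\tr a\leq(3s-r-2u)\tr a.$$
Suppose that the maximum of $r-2u$ on $\Sn\times[0,T']$, where $T'<T$, is attained at a positive time. At that point $r+2u\leq3s$, hence $r-2u\leq3s+4D$. It follows that
$$r\leq2D+\max\Big\{3s+4D,\ \max_{\Sn}(r-2u)(\cdot,0)\Big\}\qquad\text{on }\Sn\times[0,T).$$
The radii $r_i\leq nr$ are therefore bounded from above. Their product is at least $C_1^{-n/p}$ by Lemma \ref{alg}(iii), so they are also bounded away from zero.
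\end{proof}

Thus $\tau$ stays in the compact convex set $\KK=\{C_2^{-1}I\leq\tau\leq C_2I\}$, on which $\Lambda^{-1}I\leq a\leq\Lambda I$ for some $\Lambda$. The same bounds hold for $b$ in \eqref{lin}, for every $\xi$.

\begin{theorem}\label{long}
We have $T=\infty$, and $\sup_{t\geq0}\|u(\cdot,t)\|_{C^l(\Sn)}<\infty$ for every $l$.
\end{theorem}
\begin{proof}
Fix $t_1\in[t_*,T)$ and work on $[t_1-t_*,t_1]$. The function $H(t)=\int_{t_1}^th$ satisfies $|H|,|H'|\leq C_1$. After a rotation, use the chart $z=(y,1)/\sqrt{1+|y|^2}$, $|y|\leq1$, around any given point, and set $V=\sqrt{1+|y|^2}\,(u-H)$. In this chart $\tau[u-H]$ has components $D^2V/\sqrt{1+|y|^2}$. So \eqref{sc} becomes
\begin{equation}\label{chart}
\partial_tV=-\sqrt{1+|y|^2}\;f\big(B(y)\,D^2V\,B(y)^{\top}+H(t)I\big)
\end{equation}
for a fixed smooth invertible matrix $B(y)$. The argument of $f$ lies in $\KK$, where $f$ coincides with the supremum $\bar f$ of its tangent affine functions at points of $\KK$. The function $-\bar f$ is concave and uniformly elliptic on all symmetric matrices. Hence the Evans--Krylov estimate applies, and gives an interior $C^{2+\gamma,1+\gamma/2}$ bound on $V$ independent of $t_1$.

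We now differentiate \eqref{chart} repeatedly in $y$, which involves no derivative of $H$. The Schauder estimates bound all space derivatives of $u(\cdot,t_1)$, independently of $t_1$. On $[0,t_*]$ such bounds hold by smoothness.

By \eqref{sc}, $\partial_tu$ is also bounded in every $C^l(\Sn)$. If $T$ were finite, $u(\cdot,t)$ would converge smoothly as $t\to T$ to the support function of a hypersurface, strictly convex by Proposition \ref{conv}. Short time existence would then extend the solution beyond $T$, a contradiction.
\end{proof}

\section{Smooth convergence}

We show that the intervals $I_\xi(t)$ shrink exponentially. The tool is a quantitative form of Hopf's boundary lemma.

\begin{lem}\label{hopf}
Let $w\geq0$ be a smooth solution of \eqref{lin} on $S_\xi\times[0,3]$, where $\Lambda^{-1}g\leq b\leq\Lambda g$. Then, for some $\theta=\theta(n,\Lambda)\in(0,1)$,
$$w(z,3)\geq\theta\,w(\xi,1)\,\ell(z)\qquad\text{for all }z\in S_\xi.$$
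\end{lem}
\begin{proof}
The Harnack inequality gives $w\geq m:=c\,w(\xi,1)$ on $\{\ell\geq\frac12\}\times[2,3]$, with $c=c(n,\Lambda)\in(0,1)$. On the remaining region $\Sigma=\{0\leq\ell\leq\frac12\}\times[2,3]$ consider
$$\psi=e^{K(\ell+t-3)}-1,\qquad K=2\Lambda(1+n\Lambda).$$
There $|\nabla\ell|^2=1-\ell^2\geq\frac34$ and $\nabla^2\ell=-\ell g$, so
$$(\partial_t-b^{ij}\nabla_i\nabla_j)\psi=K(\psi+1)\big(1+\ell\tr b-Kb^{ij}\nabla_i\ell\,\nabla_j\ell\big)\leq0,$$
whereas $(\partial_t-b^{ij}\nabla_i\nabla_j)w=w\tr b\geq0$. On the parabolic boundary of $\Sigma$ we have $\psi\leq0$ where $t=2$ or $\ell=0$, and $\psi\leq e^K$ where $\ell=\frac12$. The maximum principle gives $w\geq me^{-K}\psi$ on $\Sigma$. Since $\psi(\cdot,3)\geq K\ell$, the claim holds on all of $S_\xi$ with $\theta=cKe^{-K}<c$.
\end{proof}

\begin{prop}\label{round}
There are $q\in\RR^{n+1}$ and $C,\delta>0$ such that $|u_q-R|\leq Ce^{-\delta t}$ on $\Sn\times[0,\infty)$.
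\end{prop}
\begin{proof}
Write $I_\xi(t)=[m_-,m_+]$ and $I_\xi(t+3)=[m_-',m_+']$. By Lemma \ref{refl}, the solutions $w_\xi-m_-\ell$ and $m_+\ell-w_\xi$ of \eqref{lin} are nonnegative on $S_\xi\times[t,t+3]$. As $\ell(\xi)=1$, Lemma \ref{hopf} gives
$$m_-'-m_-\geq\theta\big(w_\xi(\xi,t+1)-m_-\big),\qquad m_+-m_+'\geq\theta\big(m_+-w_\xi(\xi,t+1)\big).$$
Adding these, we find $|I_\xi(t+3)|\leq(1-\theta)|I_\xi(t)|$. Hence, for every $\xi$,
$$|I_\xi(t)|\leq\varepsilon(t):=2R_0(1-\theta)^{t/3-1}.$$
Let $m(\xi)$ be the common point of the nested intervals $I_\xi(t)$. Then
\begin{equation}\label{sym}
|w_\xi(z,t)-m(\xi)\ell(z)|\leq\varepsilon(t)\,|\ell(z)|
\end{equation}
on $S_\xi$, and therefore on $\Sn$, because $w_\xi$ and $\ell$ are odd under the reflection.

To see that $m$ is linear, consider the Steiner point $q(t)=\frac{n+1}{\omega_n}\int_{\Sn}u(z,t)\,z\,dz$. We have $\int w_\xi\,\ell\,dz=\int u\,\ell\,dz$ and $\int\ell^2\,dz=\frac{\omega_n}{n+1}$. So integrating $(w_\xi-m(\xi)\ell)\,\ell$ over $\Sn$ and using \eqref{sym} gives
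$$|(q(t),\xi)-m(\xi)|\leq\varepsilon(t)\qquad\text{for all }\xi.$$
Thus $q(t)$ tends to a point $q$, and $m(\xi)=(q,\xi)$.

Now $2m(\xi)\ell(z)=(q,z-z^\xi)$, so \eqref{sym} implies $|u_q(z,t)-u_q(z^\xi,t)|\leq2\varepsilon(t)$ for all $z$ and $\xi$. In other words, the oscillation of $u_q(\cdot,t)$ is at most $2\varepsilon(t)$. By \eqref{between}, $|u_q-R|\leq2\varepsilon(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
Part (i) follows from short time uniqueness, Theorem \ref{long} and Proposition \ref{conv}. The interpolation inequality $\|v\|_{C^l}^2\leq C(n,l)\|v\|_{C^0}\|v\|_{C^{2l}}$ on $\Sn$, together with Theorem \ref{long} and Proposition \ref{round}, gives
$$\|u_q(\cdot,t)-R\|_{C^l(\Sn)}\leq C(l)\,e^{-\delta t/2}\qquad\text{for every }l.$$
Consequently $X\to q+Rz$ and $\sigma\to R^{-p}$ exponentially in every $C^l$. In particular $\sigma-h\to0$ uniformly. Since the area and the speed are bounded, (ii) follows.

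The vector field $\tau^{-1}\nabla\sigma$ in \eqref{rec} also decays exponentially in every $C^l$. By Gronwall's inequality, its flow has bounded derivatives of every order and Jacobian bounded away from zero, uniformly in time. So $\nu(\cdot,t)$ converges exponentially in every $C^l$ to a diffeomorphism $\nu_\infty:\m\to\Sn$, and $F(\cdot,t)$ converges in the same way to $q+R\nu_\infty$. This proves (iii).
\end{proof}

\begin{remark}
The form of the speed was used only through Lemma \ref{alg}. The proof of that lemma, with weighted means in (iii), works when $\binom nk^{-1}E_k$ is replaced by any symmetric homogeneous polynomial of degree $k\geq1$ whose coefficients are nonnegative and add up to one. So Theorem \ref{mt} also holds for the positive powers of these polynomials, for example for $\sigma=(\lambda_1^2+\dots+\lambda_n^2)^\alpha$.
\end{remark}

\end{document}
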